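# On the digits of Carlitz zeta values and Drinfeld logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the digit sequences of the Carlitz period, of the Carlitz zeta and multizeta values, and of logarithms of Drinfeld modules over rational function fields have at least quadratic subword complexity. We then show that none of these sequences is morphic.

**Contents.** 1. Introduction. 2. Notation and conventions. 3. Admissible series. 4. Frobenius expansions. 5. Complexity and morphic sequences.

## 1. Introduction

Fix a power $q$ of a prime $p$ and put $k:=\mathbb F_q(\theta)$. Write $\mathbb C_\infty$ for the completion of an algebraic closure of $\mathbb F_q((1/\theta))$, and $\bar k$ for the algebraic closure of $k$ in it. Choose a finite extension $F/\mathbb F_q$ and an element $u\in\bar k$ with $0<|u|<1$ such that $K:=F(u)$ contains $\theta$. The basic example is $F=\mathbb F_q$, $u=1/\theta$. The choice $u=\theta^{-1/e}$ gives Puiseux expansions.

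The *digits* of $x=\sum_m x_mu^m\in F((u))$ are $x_0,x_1,x_2,\dots$. The *block* of length $\ell$ at position $m\ge0$ is $(x_m,\dots,x_{m+\ell-1})$, and the *complexity* $\mathbf p(x,\ell)$ is the number of distinct blocks of length $\ell$. A sequence is *morphic* if it is the letter-by-letter image of an infinite word $\lim_j\sigma^j(b_0)$. Here $\sigma$ is a substitution on a finite alphabet and $\sigma(b_0)$ begins with the letter $b_0$.

We consider two algebras of periods. Put $l_i:=(\theta-\theta^q)\cdots(\theta-\theta^{q^i})$. Let $\mathcal Z$ be the $\bar k$-algebra generated by the Carlitz multiple polylogarithms
$$\mathrm{Li}_{\mathbf s}(\boldsymbol\alpha):=\sum_{i_1>\dots>i_r\ge0}\ \prod_{j=1}^r\frac{\alpha_j^{q^{i_j}}}{l_{i_j}^{s_j}}\qquad\bigl(s_j\ge1,\ \alpha_j\in\bar k,\ |\alpha_j|<|\theta|^{s_jq/(q-1)}\bigr).$$
For a Drinfeld module $\phi_t=\theta+\gamma_1\tau+\dots+\gamma_r\tau^r$, let $\mathcal P_\phi$ be the $\bar k$-algebra generated by all $\lambda\in\mathbb C_\infty$ with $\exp_\phi(\lambda)\in\bar k$. The main result is the following (Theorems 5.1 and 5.2).

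**Theorem 1.1.** *Let $x\in F((u))$ be transcendental over $k$. Assume that $x\in\mathcal Z$, or that $x\in\mathcal P_\phi$ for a Drinfeld module $\phi$ over $K$.*

1. *For each $C\ge1$ there is $c>0$ with the following property. If $0\le m<m'\le C(m+\ell)$ and the blocks of length $\ell$ at $m$ and $m'$ coincide, then $m'\ge c\ell^2$.*
2. *There is $c'>0$ such that $\mathbf p(x,\ell)\ge c'\ell^2$ for all $\ell$.*
3. *The sequence of digits of $x$ is not morphic.*

The theorem covers the following numbers.

- Carlitz's analogue of $\pi$, namely $\Pi_q=\prod_{j\ge1}(1-\theta^{1-q^j})^{-1}$. It is an algebraic multiple of the Carlitz period, and it is transcendental by Wade [Wa].
- The Carlitz zeta values $\zeta(s)=\sum_{a\text{ monic}}a^{-s}$ for $s\ge1$, and all of Thakur's multizeta values. These lie in $\mathcal Z$ and are transcendental ([AT], [Ch]).
- The nonzero periods and logarithms of algebraic points of $\phi$ which lie in $F((u))$. These are transcendental by Yu [Yu].

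By the theorems of Christol and Cobham, an algebraic element of $F((u))$ has $p$-automatic digits and complexity $O(\ell)$ (see [AS]). Allouche [Al] and Berthé [Be] proved the transcendence of $\Pi_q$ and of certain zeta values by showing that digit sequences are not $p$-automatic. Beals and Thakur [BT] studied such constants by their computational complexity.

Firicel [Fi] raised the question of their subword complexity. She proved that $\mathbf p(1/\Pi_q,\ell)$ has order $\ell$ for $q\ge3$ and order $\ell^2$ for $q=2$, and she left $\Pi_q$ itself open. Her result shows that transcendence alone does not exclude linear complexity, and that the algebras in Theorem 1.1 cannot be replaced by their fraction fields. For comparison, an irrational algebraic real number has superlinear complexity [AB], and its digits are not generated by a substitution of exponential growth [ACL]. Theorem 1.1 gives a quadratic bound and puts no condition on the substitution. We do not determine the exact order of $\mathbf p(x,\ell)$.

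The proof starts from the Frobenius difference equations behind these periods. Iterating them $n$ times expresses $x$ through fixed power series evaluated at $u^{q^n}$, with coefficients of height $O(q^n)$. These coefficients have poles at a positive proportion of the places of suitable degrees close to $n$. A long repeated block forces an algebraic relation among them. Reducing this relation at the poles shows that a bounded multiple of $m'-m$ is divisible by two almost coprime integers of size about $q^n$.

Section 3 carries out this argument for an abstract class of series. Section 4 shows that our periods belong to this class, after raising them to a power of $p$. Section 5 deduces Theorem 1.1.

## 2. Notation and conventions

### 2.1. Symbols

| Symbol | Meaning |
|---|---|
| $Q$ | the cardinality of $F$ |
| $K_\infty$ | the field $F((u))$ |
| $v$ | the valuation of $\overline{K_\infty}$ with $v(u)=1$ |
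| $\deg P$ | the degree over $F$ of the residue field of a place $P$ |
| $\mathbb T$ | the ring of power series in $t$, with coefficients in some finite extension of $K_\infty$, whose radius of convergence is $>1$ |
| $\psi^{(n)}$, $\psi^{[n]}$ | the series obtained by raising the coefficients of $\psi$ to the power $q^n$, respectively $Q^n$ |

For $\psi\in\mathbb T$, the value $\psi^{[n]}(\theta)$ is defined for all large $n$.

### 2.2. Heights

For a tuple $\boldsymbol\xi=(\xi_j)$ in a fixed finite extension of $K$, put
$$h(\boldsymbol\xi):=\sum_P\deg P\cdot\max\bigl(0,\ \max_j(-\mathrm{ord}_P\xi_j)\bigr).$$
We use two facts without comment.

- The divisor of zeros of $\xi\ne0$ has degree $h(\xi)$. In particular $|v(\xi)|\le h(\xi)$ for $\xi\in K^\times$.
- Any finite family of polynomials over $F$, of degree at most $D$ in $\boldsymbol\xi$ and at most $D'$ in $\boldsymbol\xi'$, has height at most $Dh(\boldsymbol\xi)+D'h(\boldsymbol\xi')$.

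### 2.3. Large sets of places

A set $\mathcal Q$ of places of $K$ is *large* if there are $\delta>0$ and integers $d_0,e\ge1$ such that
$$d\cdot\#\{\mathfrak p\in\mathcal Q\mid\deg\mathfrak p=d\}\ge\delta Q^d\quad\text{for all large }d\equiv d_0 \pmod e.\tag{2.1}$$
The places whose Frobenius lies in a given conjugacy class of a finite Galois extension of $K$ form a large set, by the Chebotarev theorem ([FJ, Section 6.4]). For nonconstant $\xi\in K$, only $O(Q^{d/2})$ places of degree $d$ reduce $\xi$ into a proper subfield of the residue field. Removing them from a large set leaves it large.

## 3. Admissible series

### 3.1. Definition

**Definition 3.1.** A series $x\in K_\infty$ is *admissible* if there exist

- power series $\Psi_j=\sum_{a\ge0}b_{j,a}z^a\in K[[z]]$ for $1\le j\le g$,
- elements $A_{j,n},B_{j,n}\in K$ for $1\le j\le g$ and $n\ge n_0$,
- a large set $\mathcal Q$, and elements $\varpi_{\mathfrak p}\in K^\times$ with $\mathrm{ord}_{\mathfrak p}\varpi_{\mathfrak p}>0$ for $\mathfrak p\in\mathcal Q$,

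with the following properties.

(a) The tuple $(b_{j,a'})_{j,\,a'\le a}$ has height $O(a+1)$. The elements $A_{j,n}$ have height $O(Q^n)$, and each of their poles is a place of degree $O(n)$.

(b) For $n\ge n_0$ the series $\Psi_j(u^{Q^n})$ converge, and
$$x=\sum_jA_{j,n}\Psi_j(u^{Q^n}),\qquad y_n:=\sum_jB_{j,n}\Psi_j(u^{Q^n})\ne0.$$

(c) For each $i\ge n_0$, all but finitely many $\mathfrak p\in\mathcal Q$ satisfy
$$\varpi_{\mathfrak p}A_{j,\,\deg\mathfrak p+i}\equiv B_{j,i}\pmod{\mathfrak p}\quad\text{for all }j.$$

### 3.2. Ultrapowers

The transcendence argument of this subsection is the dimension count used in Mahler's method (cf. [AF], and [ABP] for Frobenius equations). We run it in an ultrapower carrying a normalized height, as in the theory of globally valued fields [BDHS].

Fix a nonprincipal ultrafilter on the positive integers. Fix also positive integers $N_\nu$ and real numbers $H_\nu\ge1$ with $H_\nu/N_\nu\to0$. In the ultrapower of $K$, consider the subfields
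$$\kappa:=\{(\xi_\nu)\mid h(\xi_\nu)=O(H_\nu)\}\ \subset\ \mathfrak K:=\{(\xi_\nu)\mid h(\xi_\nu)=O(N_\nu)\}.$$
For $\xi\in\mathfrak K^\times$, define
$$V(\xi):=\lim v(\xi_\nu)/N_\nu,\qquad\hat h(\xi):=\lim h(\xi_\nu)/N_\nu,$$
with limits taken along the ultrafilter. Then $V$ is a real valuation of $\mathfrak K$, trivial on $\kappa$, and
$$V(\xi)\le\hat h(\xi)\qquad(\xi\in\mathfrak K^\times).\tag{3.1}$$
The element $z:=(u^{N_\nu})$ has $V(z)=\hat h(z)=1$. Hence the completion $\widehat{\mathfrak K}$ contains $\kappa((z))$.

**Lemma 3.2.** *Elements of $\mathfrak K$ which are algebraically independent over $\kappa(z)$ remain so over $\kappa((z))$.*

*Proof.* Suppose that $\xi_1,\dots,\xi_s$ are independent over $\kappa(z)$ but satisfy a relation over $\kappa((z))$. Let $\mu_1,\dots,\mu_M$ be their monomials of degree at most $D$, so that $M=\binom{D+s}{s}$. Their span over $\kappa((z))$ has dimension $M'=O(D^{s-1})$. Fix $D$ with $2M'<M$. Choose a basis $e_1,\dots,e_{M'}$ of this span such that $\mu_a=\sum_b\lambda_{ab}e_b$ with $\lambda_{ab}\in\kappa[[z]]$.

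Let $T\ge1$ be an integer. Since $2TM'<TM$, there are polynomials $c_a\in\kappa[z]$ of degree $<T$, not all zero, with $\sum_ac_a\lambda_{ab}\equiv0\pmod{z^{2T}}$ for all $b$. The element $\xi:=\sum_ac_a\mu_a\in\mathfrak K$ is nonzero. It satisfies $V(\xi)\ge2T-O(1)$ and $\hat h(\xi)\le T+O(1)$, with constants independent of $T$. For large $T$ this contradicts (3.1). ∎

**Proposition 3.3.** *Let $\omega_0,\dots,\omega_s\in\mathfrak K$ and $T_1,\dots,T_s\in\kappa[[z]]$ satisfy $\omega_0+\sum_jT_j\omega_j=0$ in $\widehat{\mathfrak K}$. Then there is a form $R\in\kappa[z][X_0,\dots,X_s]$ of some degree $D\ge1$ such that $R(\omega_0,\dots,\omega_s)=0$ and the coefficient of $X_0^D$ is nonzero.*

*Proof.* We take algebraic closures inside an algebraic closure of $\widehat{\mathfrak K}$. By Lemma 3.2, the fields $\overline{\mathfrak K}$ and $\overline{\kappa((z))}$ are algebraically independent over $\overline{\kappa(z)}$. This base field is algebraically closed, so they are linearly disjoint over it ([La, VIII, §4]).

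Choose a $\overline{\kappa(z)}$-linear map $\lambda:\overline{\kappa((z))}\to\overline{\kappa(z)}$ with $\lambda(1)=1$. Linear disjointness gives $\omega_0+\sum_j\lambda(T_j)\omega_j=0$. The form $X_0+\sum_j\lambda(T_j)X_j$ is defined over a finite extension of $\kappa(z)$. We obtain $R$ by taking its norm and clearing denominators. ∎

### 3.3. Repeated blocks

**Theorem 3.4.** *Every admissible series satisfies assertion (1) of Theorem 1.1. In particular, it is nonzero.*

*Proof.* Suppose the assertion fails for some $C$. Then there is a sequence of triples $(m,m',\ell)$, indexed by $\nu$, with coinciding blocks, $m<m'\le C(m+\ell)$ and $m'/\ell^2\to0$. In particular $\ell\to\infty$. We suppress $\nu$, and statements depending on $\nu$ are meant for a set of indices in the ultrafilter.

*Step 1: the scales.* Replacing both blocks by their second halves, we may assume that
$$\ell\le m<m'=O(m),\qquad m=o(\ell^2).$$
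Choose $N=Q^n$ with $Q^{-1}(\ell\sqrt m)^{1/2}<N\le(\ell\sqrt m)^{1/2}$, and put $H:=m/N$. Then
$$\ell/N\to\infty,\qquad H\to\infty,\qquad H/N\to0,\qquad m'=o(N^2).\tag{3.2}$$
We use the fields $\kappa\subset\mathfrak K$ attached to these $H$ and $N$. Put $a:=\lceil m/N\rceil$ and $a':=\lceil m'/N\rceil$, so that $H\le a\le a'=O(H)$.

*Step 2: an algebraic relation.* Write $\Psi_j=\Psi_j^{<a}+z^aT_j$, where $\Psi_j^{<a}$ is a polynomial of degree $<a$. Write also
$$u^{-m}x=P+X,\qquad P\in u^{-1}F[u^{-1}],\quad X=\sum_{k\ge0}x_{m+k}u^k.$$
Define elements of $K$ by
$$W:=u^{-m}\sum_jA_{j,n}\Psi_j^{<a}(u^N)-P,\qquad\omega_j:=u^{aN-m}A_{j,n}.$$
By (b),
$$X=W+\sum_j\omega_jT_j(u^N).\tag{3.3}$$

Since $0\le aN-m<N$, we have $h(\omega_j)=O(N)$. We claim that $h(W)=O(N)$ as well. For $k<a$ the exponent $kN-m$ is negative, so $P$ and the monomials $u^{kN-m}$ are regular away from $u=0$. By (a), the poles of $W$ away from $u=0$ therefore have total degree $O(N+H)$. At $u=0$ we use (3.3). We have $v(X)\ge0$, and (a) gives $v(T_j(u^N))\ge-O(H)$. Hence $v(W)\ge-O(N)$, which proves the claim.

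Define $X',W',\omega_j',T_j'$ in the same way from $m'$ and $a'$. For each fixed $k$, the coefficients of $z^k$ in $T_j$ and $T_j'$ have height $O(H)$. Thus $T_j$ and $T'_j$ define elements of $\kappa[[z]]$.

The blocks coincide, so $v(X-X')\ge\ell$, and $\ell/N\to\infty$. Truncating the $T_j$ modulo $z^k$ changes the right side of (3.3) by an element of valuation at least $(k-C_0-o(1))N$, where $C_0$ does not depend on $k$. The same holds for the $T'_j$. Letting $k\to\infty$, we obtain
$$(W-W')+\sum_j\omega_jT_j-\sum_j\omega_j'T_j'=0\quad\text{in }\widehat{\mathfrak K}.$$
Proposition 3.3 now gives a form $R$ of degree $D$, with a nonzero coefficient $R_0(z)\in\kappa[z]$ at $X_0^D$, such that
$$R\bigl(u^N;\ W-W',\ (\omega_j),\ (\omega_j')\bigr)=0\quad\text{in }K.\tag{3.4}$$
The degrees of $R$ do not depend on $\nu$. The tuple of its coefficients has height at most $C_1H$ for some constant $C_1$.

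*Step 3: specialization.* The class of $n$ modulo $e$ is constant along the ultrafilter. Fix an integer $i\ge n_0$, independent of $\nu$, such that
$$n-i\equiv d_0\pmod e,\qquad Q^i>2C_1,\qquad R_0(u_i)\ne0,\quad\text{where }u_i:=u^{Q^i}.\tag{3.5}$$
There are infinitely many such $i$, because $R_0$ has finitely many roots in $\kappa$. From now on, implied constants may depend on $i$. Put
$$G:=\sum_jB_{j,i}\Psi_j^{<a}(u_i),\qquad G':=\sum_jB_{j,i}\Psi_j^{<a'}(u_i),$$
$$\Phi(Y):=R\bigl(u_i;\ YG-G',\ (Yu_i^aB_{j,i}),\ (u_i^{a'}B_{j,i})\bigr)\in K[Y].$$
Then $\deg\Phi\le D$, and the tuple of coefficients of $\Phi$ has height $O(H)$.

We show that every root of $\Phi$ has valuation zero. Since $a,a'\to\infty$, both $G$ and $G'$ tend to $y_i\ne0$ in $K_\infty$. The coefficients of $R(u_i;\cdot)/R_0(u_i)$ have valuation at least $-2C_1H-O(1)$. Every monomial other than $X_0^D$ contributes to $\Phi$ a factor $u_i^a$ or $u_i^{a'}$, of valuation at least $Q^iH$. As $Q^i>2C_1$ and $H\to\infty$, it follows that
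$$\Phi(Y)/\bigl(R_0(u_i)G^D\bigr)\longrightarrow(Y-1)^D$$
coefficientwise in $K_\infty$. So $\Phi$ has degree $D$ and all its roots have valuation zero.

*Step 4: reduction at the poles.* Put $d:=n-i$, and consider the places $\mathfrak p\in\mathcal Q$ of degree $d$. Discard the poles of $u^{\pm1}$, of the $B_{j,i}$, of the $b_{j,k}$ with $k\le a'$, and of the coefficients of $R$. The discarded places have total degree $O(H)=o(Q^d)$. By (2.1), the remaining ones have total degree at least $\delta Q^d/2$.

Modulo a remaining $\mathfrak p$ we have $u^N\equiv u_i$ and $\varpi_{\mathfrak p}P\equiv0$. Hence (c) gives
$$\varpi_{\mathfrak p}W\equiv u^{-m}G,\qquad\varpi_{\mathfrak p}\omega_j\equiv u^{-m}u_i^aB_{j,i},$$
and likewise for $W'$ and $\omega'_j$. Multiplying (3.4) by $(\varpi_{\mathfrak p}u^{m'})^D$ and reducing, we get
$$\Phi(u^{m'-m})\equiv0\pmod{\mathfrak p}.\tag{3.6}$$

Fix an integer $J>4D/\delta$. By Dirichlet's approximation theorem, there are integers $1\le k\le J$ and $f$ with
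$$k(m'-m)\equiv f\pmod{Q^d-1},\qquad|f|\le Q^d/J.$$
Let $\rho\in K$ be the resultant of $\Phi(Y)$ and $Y^k-u^f$. Since $u^{Q^d-1}\equiv1\pmod{\mathfrak p}$, it follows from (3.6) that $\rho$ vanishes at every remaining $\mathfrak p$. On the other hand,
$$h(\rho)\le O(H)+D|f|<\delta Q^d/2.$$
Thus $\rho=0$, and $\Phi$ has a root of valuation $f/k$. Step 3 forces $f=0$. We have proved that
$$Q^{n-i}-1\ \text{ divides }\ J!\,(m'-m).$$

Apply this to two fixed integers $i<i'$ satisfying (3.5). The greatest common divisor of $Q^{n-i}-1$ and $Q^{n-i'}-1$ divides $Q^{i'-i}-1$. Hence $m'-m$ is at least a positive constant times $N^2$. This contradicts (3.2). ∎

### 3.4. Arithmetic progressions

**Proposition 3.5.** *Let $x$ be admissible. There is $M_0$ with the following property. If all prime factors of $M$ exceed $M_0$, then $x^{\langle r\rangle}:=\sum_{m\equiv r\ (M)}x_mu^m$ is admissible for every $r$. In particular, $x^{\langle r\rangle}\ne0$.*

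*Proof.* Choose an integer $C_2\ge1$ such that all poles of the $A_{j,n}$ have degree at most $C_2n$, and put $M_0:=Q^{2C_2d_0}$. Then $p\nmid M$, and for $\xi\in K_\infty$ we have
$$\xi^{\langle r\rangle}=M^{-1}\sum_{\zeta^M=1}\zeta^{-r}\xi(\zeta u).\tag{3.7}$$
These operators preserve $K$ and do not decrease $v$. They multiply heights of tuples and degrees of poles by at most $M$. For $k,l\in\mathbb Z/M$, put
$$\Psi_{jkl}:=\sum_{a\equiv l}b_{j,a}^{\langle k\rangle}z^a,\qquad A_{jkl,n}:=A_{j,n}^{\langle r-k-lQ^n\rangle},\qquad B_{jkl,n}:=B_{j,n}/M.$$
These data satisfy (a) and (b) for $x^{\langle r\rangle}$, with $y_n/M$ in place of $y_n$.

Let $\mathcal Q'$ be the set of $\mathfrak p\in\mathcal Q$ whose degree $d$ satisfies $Q^d\equiv Q^{d_0}\pmod M$ and whose residue field is generated by $u^M$. It is large. Let $\mathfrak p\in\mathcal Q'$, let $\xi\in\overline F$ be a value of $u$ at $\mathfrak p$, and let $\zeta\ne1$ satisfy $\zeta^M=1$. The field $F(\zeta\xi)$ contains $\xi^M$, so it equals $\mathbb F_{Q^d}(\zeta)$. By the choice of $M_0$, the order of $Q^d$ modulo each prime factor of $M$ exceeds $2C_2$. Hence $\zeta\xi$ has degree greater than $2C_2d$ over $F$.

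For $d\ge i$, the point $\zeta\xi$ is therefore not a pole of $A_{j,d+i}$. In (3.7), only the term $\zeta=1$ survives multiplication by $\varpi_{\mathfrak p}$ and reduction. This gives (c) for $\mathcal Q'$. The last assertion follows from Theorem 3.4. ∎

## 4. Frobenius expansions

### 4.1. General case

Let $L/K$ be a finite extension in $\bar k$. Let $\mathcal Q$ be a large set of places of $K$ with the following property:

(∗) for each $\mathfrak p\in\mathcal Q$, the residue field of every place of $L$ above $\mathfrak p$ is generated over $\mathbb F_q$ by $\theta$.

Such sets exist by Subsection 2.3. Indeed, take the places which split completely in the maximal separable subextension of $L/K$ and whose residue field is generated by $\theta$. Suppose also that elements $\varpi_{\mathfrak p}\in K^\times$ with $\mathrm{ord}_{\mathfrak p}\varpi_{\mathfrak p}>0$ are given.

**Definition 4.1.** A pair $(x,y)\in\mathbb C_\infty^2$ has an *expansion of order $w\ge0$* if there are finitely many $\psi_j\in\mathbb T$, and elements $A_{j,n},B_{j,n}\in L$ for large $n$, such that:

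- $x=\sum_jA_{j,n}\psi_j^{[n]}(\theta)$ and $y=\sum_jB_{j,n}\psi_j^{[n]}(\theta)$;
- the $A_{j,n}$ have height $O(Q^n)$, and each of their poles has degree $O(n)$;
- for each large $i$ and all but finitely many $\mathfrak p\in\mathcal Q$, we have $\varpi_{\mathfrak p}^wA_{j,\,\deg\mathfrak p+i}\equiv B_{j,i}$ modulo every place of $L$ above $\mathfrak p$.

**Lemma 4.2.** *The pairs with an expansion of order $w$ form an $L$-vector space, and $(1,1)$ has an expansion of order $0$. If $(x,y)$ and $(x',y')$ have expansions of orders $w$ and $w'$, then $(xx',yy')$ has one of order $w+w'$. Moreover $(x,0)$ has one of every order greater than $w$.*

*Proof.* For sums, concatenate the data. For products, multiply them termwise. For the last assertion, take $B_{j,n}=0$. ∎

**Proposition 4.3.** *Suppose that $(x,y)$ has an expansion of order $w\ge1$, that $x\in K_\infty$, and that $y\ne0$. Then $x^{p^s}$ is admissible for some $s\ge0$.*

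*Proof.* Raise $x$, $y$ and all the data to a suitable power of $p$. We may then assume that $L/K$ is separable, and that $L$ and the coefficients of the $\psi_j$ lie in a finite separable extension $K'/K_\infty$. Write $\mathrm{Tr}$ for the trace of $K'/K_\infty$.

For each $n$, the set of $\epsilon\in K'$ with $\mathrm{Tr}(\epsilon^{Q^n}y)=0$ is a $K_\infty$-subspace. It is proper, because the $Q^n$-th powers span $K'$. As $K_\infty$ is uncountable, we can choose $\epsilon$ outside all these subspaces and outside the kernel of $\mathrm{Tr}$. We normalize it by $\mathrm{Tr}(\epsilon)=1$.

Let $(e_l)$ be a basis of $L/K$, with dual basis $(e_l^*)$. Put
$$\psi_{jl}:=\mathrm{Tr}(\epsilon e_l\psi_j),\quad A_{jl,n}:=\mathrm{Tr}_{L/K}\bigl(A_{j,n}(e_l^*)^{Q^n}\bigr),\quad B_{jl,n}:=\mathrm{Tr}_{L/K}\bigl(B_{j,n}(e_l^*)^{Q^n}\bigr).$$
The $Q^n$-th powers of the two bases are again dual bases. Hence $x=\sum A_{jl,n}(e_l\psi_j)^{[n]}(\theta)$, and similarly for $y$. Applying $\mathrm{Tr}(\epsilon^{Q^n}\,\cdot\,)$, we obtain
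$$x=\sum A_{jl,n}\psi_{jl}^{[n]}(\theta),\qquad\sum B_{jl,n}\psi_{jl}^{[n]}(\theta)=\mathrm{Tr}(\epsilon^{Q^n}y)\ne0.$$

After multiplying the $e_l$ by a power of $u$, we may assume that the $\psi_{jl}$ have coefficients in $F[[u]]$. Their radii of convergence exceed $1$. Therefore $\psi_{jl}=\sum_{a\ge0}P_{jl,a}(t)u^a$ with $P_{jl,a}\in F[t]$ of degree $O(a+1)$. Put $\Psi_{jl}:=\sum_aP_{jl,a}(\theta)z^a$. Then $\psi_{jl}^{[n]}(\theta)=\Psi_{jl}(u^{Q^n})$ for large $n$. The bounds on heights and poles pass to traces, so (a) and (b) hold.

Finally, (∗) gives $(e_l^*)^{Q^{\deg\mathfrak p+i}}\equiv(e_l^*)^{Q^i}$ above almost every $\mathfrak p\in\mathcal Q$. Taking traces of the congruences in Definition 4.1 gives (c), with $\varpi_{\mathfrak p}^w$ in place of $\varpi_{\mathfrak p}$. ∎

In the next two subsections we index expansions by the twists $\psi^{(n)}$. The data of Definition 4.1 are obtained by restricting $n$ to multiples of $[F:\mathbb F_q]$. We write $q^{d'}$ for the cardinality of the residue field of $\mathfrak p$.

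### 4.2. The case of polylogarithms

We use the deformation series of [Pa] and [Ch].

**Proposition 4.4.** *Put $\varpi_{\mathfrak p}:=l_{d'}$. If $x=\mathrm{Li}_{\mathbf s}(\boldsymbol\alpha)$ with all $\alpha_j\in L$, then $(x,x)$ has an expansion of order $w=s_1+\dots+s_r$.*

*Proof.* Put $l_i(t):=(t-\theta^q)\cdots(t-\theta^{q^i})$ and $\psi_0:=1$. For $1\le k\le r$, put
$$\psi_k:=\sum_{i_1>\dots>i_k\ge0}\ \prod_{j\le k}\alpha_j^{q^{i_j}}l_{i_j}(t)^{-s_j}.$$
For $|t|<|\theta|^q$ we have $|l_i(t)|=|l_i|$, so $\psi_k\in\mathbb T$. Note that $l_i(t)^{(n)}=l_{i+n}(t)/l_n(t)$. Splitting the sum for $x$ according to the number $k$ of indices which are at least $n$, we get $x=\sum_kA_{k,n}\psi_k^{(n)}(\theta)$, where
$$A_{k,n}:=l_n^{-(s_1+\dots+s_k)}\sum_{n>i_{k+1}>\dots>i_r\ge0}\ \prod_{j>k}\alpha_j^{q^{i_j}}l_{i_j}^{-s_j}.$$
These elements have height $O(q^n)$. Apart from finitely many fixed places, their poles are zeros of $\theta-\theta^{q^j}$ with $1\le j\le n$. Such places have degree $O(n)$.

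Fix $i$, and let $\mathfrak p\in\mathcal Q$ have large degree. By (∗), $l_j$ is a unit at $\mathfrak p$ for $j<d'$, while $l_{d'}$ vanishes there. For $0\le j\le i$ we have, above $\mathfrak p$,
$$l_{d'+j}/l_{d'}\equiv l_j,\qquad\alpha_b^{q^{d'+j}}\equiv\alpha_b^{q^j}\quad(1\le b\le r).$$
In $\varpi_{\mathfrak p}^wA_{k,d'+i}$, every term having an index smaller than $d'$ therefore reduces to zero. Subtracting $d'$ from the indices of the other terms, we get $\varpi_{\mathfrak p}^wA_{k,d'+i}\equiv A_{k,i}$. So we may take $B_{k,n}=A_{k,n}$. ∎

### 4.3. The case of Drinfeld modules

Let $\phi_t=\theta+\gamma_1\tau+\dots+\gamma_r\tau^r$ be defined over $K$. We use [Go, Sections 4.6, 4.7 and 4.12] for standard facts on lattices, endomorphisms and reductions. Let $E$ be the fraction field of $\mathrm{End}_{\bar k}(\phi)$.

We may assume that $E/\mathbb F_q(t)$ is separable. Indeed, all endomorphisms are defined over $K^{\mathrm{sep}}$, so $E$ is Galois over the fraction field $E_0$ of $\mathrm{End}_K(\phi)$. Choose $t'\in\mathrm{End}_K(\phi)$ which is not a $p$-th power in $E_0$. Then $E/\mathbb F_q(t')$ is finite and separable. The constant term $\theta'\in K$ of $t'$ is transcendental over $\mathbb F_q$ and preserves the discrete period lattice, so $|\theta'|>1$. The Drinfeld module defined by $t'$ has the same exponential and the same endomorphisms as $\phi$. Replacing $(\phi_t,\theta)$ by $(t',\theta')$ changes neither $\mathcal P_\phi$ nor the notion of admissibility.

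Write $\log_\phi X=\sum_j\beta_jX^{q^j}$, with $\beta_0=1$ and $\beta_j=0$ for $j<0$. The identity $\log_\phi\circ\,\phi_t=\theta\log_\phi$ reads
$$(\theta-\theta^{q^j})\beta_j=\sum_{l=1}^r\gamma_l^{q^{j-l}}\beta_{j-l}\qquad(j\ge1).\tag{4.1}$$
The next lemma is a form of Pink's theorem on the density of ordinary places, and we follow his use of Frobenius traces [Pi].

**Lemma 4.5.** *For every finite extension $L/K$, there is a large set $\mathcal Q$ satisfying (∗) such that each $\mathfrak p\in\mathcal Q$ is a pole of $\beta_{d'}$ but of no $\beta_j$ with $j<d'$.*

*Proof.* Choose a finite Galois extension $L'/K$ which contains the maximal separable subextension of $L/K$ and over which all endomorphisms of $\phi$ are defined. Let $\varrho$ be the Galois representation on the rational $t$-adic Tate module $V$.

By [Pi, Theorem 0.2], the image of $\mathrm{Gal}(K^{\mathrm{sep}}/L')$ is open in the unit group of the centralizer of $E$ in $\mathrm{End}(V)$. This centralizer is a product $\prod\mathrm{End}_{E_{\mathfrak v}}(V_{\mathfrak v})$, where the completions $E_{\mathfrak v}$ are separable over $\mathbb F_q((t))$. The trace is thus a nonzero linear form on it. Hence the elements $g\in\mathrm{Gal}(K^{\mathrm{sep}}/L')$ with $\mathrm{tr}\,\varrho(g^{-1})\ne0$ form a nonempty open subset of $\mathrm{Gal}(K^{\mathrm{sep}}/K)$, stable under conjugation.

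Let $\mathcal Q$ consist of the places $\mathfrak p$ with the following properties: all $\gamma_l$ are integral at $\mathfrak p$, the elements $\theta$ and $\gamma_r$ are units, $\theta$ generates the residue field over $\mathbb F_q$, and the Frobenius lies in this subset. Then $\mathcal Q$ is large and satisfies (∗).

Let $\mathfrak p\in\mathcal Q$. By (4.1), $\beta_j$ is integral at $\mathfrak p$ for $j<d'$. The characteristic polynomial $X^r+\dots+a_1X+a_0$ of the Frobenius has coefficients in $\mathbb F_q[t]$. It annihilates the endomorphism $\tau^{d'}$ of the reduction of $\phi$, and its roots have absolute value $|t|^{d'/r}$ at infinity. The trace condition says that $a_1\ne0$. Since $\deg a_1\le d'(r-1)/r<d'$, the element $a_1(\theta)$ is a unit at $\mathfrak p$.

Write $\phi_{a_0}=\sum_lc_l\tau^l$. The equation satisfied by $\tau^{d'}$ gives $c_l\equiv0$ for $l<d'$ and $c_{d'}\equiv-a_1(\theta)$ modulo $\mathfrak p$. Comparing coefficients in $\log_\phi\circ\,\phi_{a_0}=c_0\log_\phi$, we find
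$$(c_0-c_0^{q^{d'}})\beta_{d'}=c_{d'}+\sum_{0<j<d'}\beta_jc_{d'-j}^{q^j}.$$
The right side is a unit at $\mathfrak p$, and $c_0\equiv0$. Hence $\beta_{d'}$ has a pole at $\mathfrak p$. ∎

**Proposition 4.6.** *Take $\mathcal Q$ as in Lemma 4.5 and put $\varpi_{\mathfrak p}:=1/\beta_{d'}$. If $\alpha:=\exp_\phi(\lambda)$ lies in $L$, then $(\lambda,\lambda)$ has an expansion of order $1$.*

*Proof.* Consider Anderson's generating function [An]
$$f:=\sum_{j\ge0}\exp_\phi(\lambda/\theta^{j+1})\,t^j.$$
Its coefficients lie in the finite extension $K_\infty(\lambda)$, and $f-\lambda/(\theta-t)$ converges for $|t|<|\theta|^q$. In particular $f\in\mathbb T$. Applying $\phi_t$ to the coefficients gives the Frobenius equation
$$(\theta-t)f+\sum_{l=1}^r\gamma_lf^{(l)}=\alpha.$$
Put $f_j:=f^{(j)}(\theta)$ for $j\ge1$. Evaluating this equation and its twists at $t=\theta$, we get
$$\lambda+\sum_l\gamma_lf_l=\alpha,\qquad(\theta^{q^j}-\theta)f_j+\sum_l\gamma_l^{q^j}f_{j+l}=\alpha^{q^j}\quad(j\ge1).$$
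Multiply the equation of index $j$ by $\beta_j$ and sum over $0\le j<n$, the first equation having index $0$. By (4.1), the terms in $f_1,\dots,f_{n-1}$ cancel. What remains is
$$\lambda=\sum_{j<n}\beta_j\alpha^{q^j}-\sum_{k=0}^{r-1}\Bigl(\sum_{l=k+1}^r\beta_{n+k-l}\,\gamma_l^{q^{n+k-l}}\Bigr)\,(f^{(k)})^{(n)}(\theta).\tag{4.2}$$

We take $1,f,\dots,f^{(r-1)}$ as the $\psi_j$, and the coefficients in (4.2) as both $A_{j,n}$ and $B_{j,n}$. By (4.1) and induction, $h(\beta_0,\dots,\beta_n)=O(q^n)$, and the poles of these elements have degree $O(n)$. The same bounds follow for the $A_{j,n}$.

Let $\mathfrak p\in\mathcal Q$. We claim that
$$\varpi_{\mathfrak p}\beta_{d'+j}\equiv\beta_j\pmod{\mathfrak p}\qquad(j<d').$$
For $j\le0$ this follows from Lemma 4.5. For $0<j<d'$ it follows by induction from (4.1), since $\theta-\theta^{q^{d'+j}}\equiv\theta-\theta^{q^j}$ is a unit. Moreover $\alpha$ and the $\gamma_l$ are congruent to their $q^{d'}$-th powers above almost every $\mathfrak p\in\mathcal Q$. Substituting in (4.2), we obtain $\varpi_{\mathfrak p}A_{j,d'+i}\equiv A_{j,i}$ for fixed $i$ and large $d'$. ∎

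**Corollary 4.7.** *Let $x$ be as in Theorem 1.1. Then $x^{p^s}$ is admissible for some $s\ge0$.*

*Proof.* Write $x$ as a polynomial over $\bar k$ in finitely many of the generators. Choose $L$ containing its coefficients and all the algebraic points involved. Give each generator the weight equal to its order in Proposition 4.4 or 4.6. Let $w$ be the largest weight for which the homogeneous part of the polynomial has a nonzero value $y$. As $x$ is transcendental, $w\ge1$. By Lemma 4.2, the pair $(x,y)$ has an expansion of order $w$. Now apply Proposition 4.3. ∎

## 5. Complexity and morphic sequences

In this section, $x$ is as in Theorem 1.1.

**Theorem 5.1.** *Assertions (1) and (2) of Theorem 1.1 hold.*

*Proof.* Equal blocks of $x$ of length $\ell$ at $m$ and $m'$ give equal blocks of $x^{p^s}$ of length $p^s\ell$ at $p^sm$ and $p^sm'$. So (1) follows from Corollary 4.7 and Theorem 3.4.

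For (2), take $c$ from (1) with $C=2$ and put $M:=\lfloor c\ell^2/3\rfloor$. The blocks of length $\ell$ at $M,M+1,\dots,2M$ are pairwise distinct. Hence $\mathbf p(x,\ell)\ge c\ell^2/3$. ∎

Morphic sequences can have quadratic complexity, so assertion (3) needs a further argument. Its first step produces repeated blocks from a recurring letter, as in [ACL].

**Theorem 5.2.** *The sequence of digits of $x$ is not morphic.*

*Proof.* Suppose that it is the image of $\mathbf b=b_0b_1\cdots=\lim_j\sigma^j(b_0)$. By a theorem of Cobham ([AS, Chapter 7]), we may assume that $\sigma$ erases no letter. Write $\sigma(b_0)=b_0W$, so that
$$\mathbf b=b_0\,W\,\sigma(W)\,\sigma^2(W)\cdots.$$
Put $\lambda_j:=|\sigma^j(W)|$ and $\Lambda_j:=|\sigma^j(b_0)|$. The sequence $\lambda_j$ is nondecreasing, so $\Lambda_j\le1+j\lambda_j$. Also $\Lambda_{j+1}=O(\Lambda_j)$.

*Step 1: $\lambda_j=O(j)$.* Choose $k$ such that every letter of $\sigma^k(W)$ occurs infinitely often in $\mathbf b$. For such a letter $b$, fix two occurrences at positive positions. Then $\sigma^j(b)$ occurs in $\mathbf b$ at positions $m<m'$ with $\Lambda_j\le m<m'=O(\Lambda_j)$. Theorem 5.1 gives $|\sigma^j(b)|^2=O(\Lambda_j)$. Therefore $\lambda_j^2\le\lambda_{j+k}^2=O(j\lambda_j)$, as claimed.

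*Step 2: the shape of $\sigma^j(W)$.* Call a letter $b$ *growing* if $|\sigma^j(b)|$ is unbounded. Let $t_0$ be the size of the alphabet. If $|\sigma^{j+t_0}(b)|=|\sigma^j(b)|$, then each letter of $\sigma^j(b)$ enters a cycle of single letters, and $b$ is not growing. Hence a growing letter satisfies $|\sigma^j(b)|\ge j/t_0$.

The number $k_j$ of growing letters in $\sigma^j(W)$ is nondecreasing, and $\lambda_{j+j'}\ge k_jj'/t_0$. Letting $j'\to\infty$ and using Step 1, we see that $k_j$ is bounded, hence eventually constant. So for large $j$, the image of each growing letter of $\sigma^j(W)$ contains exactly one growing letter.

Now replace $\sigma$ by a suitable power, and change $W$ accordingly. We may then assume the following.

- Every non-growing letter $b$ satisfies $\sigma^2(b)=\sigma(b)$.
- For large $j$, every growing letter $b$ of $\sigma^j(W)$ satisfies $\sigma(b)=UbU'$, where $U$ and $U'$ contain no growing letters.

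For such a growing letter, $\sigma^{j+1}(b)=\sigma(U)^j\,UbU'\,\sigma(U')^j$. Consequently there are an integer $j_1$, words $U_0,\dots,U_n$ and nonempty words $V_1,\dots,V_n$ such that
$$\sigma^{j_1+j}(W)=U_0V_1^jU_1\cdots V_n^jU_n\qquad(j\ge0).$$
We have $n\ge1$. Otherwise $\mathbf b$ would be eventually periodic, contrary to Theorem 5.1.

*Step 3: conclusion.* The position in $\mathbf b$ at which each $U_i$ begins is a polynomial of degree two in $j$. Let $e$ be a common multiple of the lengths $|V_i|$. With finitely many exceptions, $x_m=x_{m-e}$ unless $m$ lies within a bounded distance of one of these positions.

The series $(1-u^e)x$ also satisfies the hypotheses of Theorem 1.1. By Corollary 4.7, $y:=((1-u^e)x)^{p^s}$ is admissible for some $s$. By the previous paragraph, there are polynomials $f_1,\dots,f_g\in\mathbb Q[X]$ of degree two such that every exponent occurring in $y$ lies in some $f_i(\mathbb Z)$.

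Choose distinct large primes $M_1,\dots,M_g$. A quadratic polynomial is not surjective modulo a large prime, so $f_i$ omits a class $r_i$ modulo $M_i$. Put $M:=M_1\cdots M_g$, and choose $r$ with $r\equiv r_i\pmod{M_i}$ for all $i$. Then $y^{\langle r\rangle}=0$. This contradicts Proposition 3.5. ∎
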